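# Sharp conditions for existence, uniqueness and stability of $L^1$ solutions of multidimensional BSDEs with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multidimensional backward stochastic differential equations (BSDEs) with Poisson jumps whose generator has a concave modulus of continuity $h$, with $h(r)\le Kr$, in the jump integrand. For every nonzero Lévy measure, these equations are well posed for all integrable data if and only if
$$\sum_{n\ge1}\frac{h(n!)}{n!}<\infty .$$
In $y$, the generator is continuous, satisfies a one-sided Osgood condition and has general growth. No comparison principle is assumed. When the series diverges, both existence and uniqueness fail, and we determine the integrability that replaces $L^1$ up to an arbitrarily small change of exponent. For generators with Lipschitz constant $K_0$, integrability of order $L\exp(\mu\ln L/\ln\ln L)$ suffices exactly when $\mu>\ln(1+K_0)$. A stability theorem is proved in the same generality.

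**Keywords:** Backward stochastic differential equation; Poisson random measure; $L^1$ solution; Existence and uniqueness; Stability

**MSC:** 60H10, 60G57

## 1. Introduction

Let $T>0$ and let $k,d\ge 1$ be integers. A complete probability space carries a $d$-dimensional Brownian motion $B$ and an independent Poisson random measure $N$ on $[0,T]\times\mathcal X$, where $\mathcal X$ is a Euclidean space with the origin removed. The compensator of $N$ is $dt\,\nu(dx)$ for a Lévy measure $\nu$, and $\widetilde N$ is the compensated measure. We work with the augmented filtration $(\mathcal F_t)$ of $(B,N)$. Stopping times take values in $[0,T]$.

A process $Y$ is of class (D) if the variables $|Y_\tau|$, with $\tau$ a stopping time, are uniformly integrable. We write $\|Y\|_D:=\sup_\tau\mathbb E|Y_\tau|$.

Fix an arbitrary constant $\kappa\ge1$. For $z\in\mathbb R^{k\times d}$, $u\in L^1(\nu;\mathbb R^k)+L^2(\nu;\mathbb R^k)$ and $v=(z,u)$, put
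$$\|u\|:=\inf_{u=u_1+u_2}\big(\|u_1\|_{L^1(\nu)}+\kappa\|u_2\|_{L^2(\nu)}\big),\qquad \|v\|:=\kappa|z|+\|u\|.$$
For a predictable pair $V=(Z,U)$ we use the pathwise norm
$$[\![V]\!]:=\|Z\|_{L^2(dt)}+\inf_{U=U^1+U^2}\big(\|U^1\|_{L^1(dt\otimes\nu)}+\|U^2\|_{L^2(dt\otimes\nu)}\big).$$
It satisfies $\int_0^T\|V_t\|dt\le(1+\kappa\sqrt T)[\![V]\!]$. If $[\![V]\!]<\infty$ a.s., the stochastic integrals of $Z$ and $U$ are local martingales [10, Chapters I–II]. If $[\![V^n]\!]\to0$ in probability, these integrals tend to zero uniformly in probability, by Lenglart's inequality.

The subject of this paper is the equation
$$Y_t=\xi+\int_t^Tg(s,Y_s,V_s)\,ds-\int_t^TZ_s\,dB_s-\int_t^T\!\!\int_{\mathcal X}U_s(x)\,\widetilde N(ds,dx),\qquad t\in[0,T].\tag{1}$$
Here $\xi$ is $\mathcal F_T$-measurable with values in $\mathbb R^k$, and $g(\cdot,y,v)$ is progressively measurable for each $(y,v)$.

Fix $K\ge1$. By a *modulus* we mean a concave nondecreasing function $h$ on $[0,\infty)$ with $0\le h(r)\le Kr$. For a modulus $h$ and $\theta\ge0$, set
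$$\Pi(r):=\prod_{n\ge1,\ n!\le r}\Big(1+\frac{h(n!)}{n!}\Big),\qquad \Phi_\theta(r):=r\,\Pi(r)^\theta .$$

**Definition 1.** A solution of (1) is a pair $(Y,V)$, with $Y$ adapted and càdlàg and $V$ predictable, such that almost surely $[\![V]\!]+\int_0^T|g(t,Y_t,V_t)|dt<\infty$ and (1) holds.

**Definition 2.** A solution is an *$L^1$ solution* if $Y$ is of class (D). It is a *$\Phi_\theta$-solution* if $\Phi_\theta(|Y|)$ is of class (D).

The two notions coincide when $\Pi$ is bounded, that is, when
$$\sum_{n\ge1}\frac{h(n!)}{n!}<\infty .\tag{2}$$
Since $h(r)/r$ is nonincreasing and $\int_{n!}^{(n+1)!}\frac{dr}{r\ln\ln r}\to1$, condition (2) is equivalent to $\int^\infty\frac{h(r)}{r^2\ln\ln r}\,dr<\infty$.

Nonlinear BSDEs with square integrable data were first solved by Pardoux and Peng [14]. In the Brownian setting, Briand, Delyon, Hu, Pardoux and Stoica [2] treated integrable data for monotone generators that are Lipschitz in $z$ and grow at most like $|z|^\alpha$, $\alpha<1$. Fan [4] allowed a one-sided Osgood condition in $y$ and proved stability. In dimension one, Fan, Hu and Tang [6, 7] reached the growth $|z|/\ln^\lambda|z|$ with $\lambda>1/2$, together with iterated logarithmic refinements. For linear growth in $z$, the relevant scale of integrability is $L\exp(\mu\sqrt{2\ln(1+L)})$; see [9, 3, 5].

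BSDEs with jumps go back to Tang and Li [15] and Barles, Buckdahn and Pardoux [1]. Their $L^p$ theory for $p>1$ is due to Yao [16] and Kruse and Popier [11, 12]. It is shown in [12] that for $p<2$ the natural space for the variable $u$ is $L^1(\nu)+L^2(\nu)$.

Much less is known for $p=1$. Klimsiak and Rozkosz [13] treat generators that depend only on $y$. Hassairi [8] allows dependence on $u$, under Lipschitz and sublinear growth conditions, but in a class that requires a first moment of $U$. The recent paper [17] points out that integrable data do not guarantee this moment, even when $g=0$. It solves scalar equations whose generator does not depend on $u$. This leaves open which dependence on the jump integrand is compatible with integrable data.

We answer this question in every dimension and for every $\nu\ne0$: the condition is (2) (Corollary 1 in Section 4). The threshold is different from the Brownian one. The modulus $r/\ln^\lambda r$ is admissible in $u$ only for $\lambda>1$, whereas $\lambda>1/2$ is enough in $z$. Our assumptions also contain the jump analogues of those in [2, 4].

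The second aim of the paper is to describe what happens when (2) fails. For every modulus, $\Phi_\theta$-integrable data give existence, uniqueness and stability when $\theta>1$ (Theorems 1, 2 and 4). If the series diverges, existence and uniqueness both fail for every $\theta<1$ (Theorem 3). For Lipschitz generators we obtain the exact critical constant in the scale $L\exp(\mu\ln L/\ln\ln L)$ (Corollary 2). Unlike its Brownian counterpart in [5], this constant does not depend on $T$, and the critical case is not solvable.

The main new tool is a test function built on the factorial grid (Lemma 3). It is quadratic near zero, so it controls both solutions and their differences. Several other ingredients come from earlier work:

- Test functions for weakly integrable data are used in [5, 6, 7].
- Splitting $u$ at a level depending on $|y|$ is done in [12].
- The higher integrability of a sublinear error term is used in [2, 4], and [4] combines it with Bihari's inequality.
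- Mollification of the generator is used in [11, 16].

Section 2 contains the a priori estimates. Section 3 proves existence and uniqueness. Section 4 proves sharpness and gives examples, and Section 5 treats stability.

## 2. Preliminaries

Fix constants $\gamma\ge0$, $\alpha\in(0,1)$ and $\lambda>1/2$, and put $\ell(x):=x/\ln^\lambda(e+x)$. Fix a concave nondecreasing function $\rho$ on $[0,\infty)$ with $\rho(0)=0$, $\rho>0$ on $(0,\infty)$ and $\int_{0+}dx/\rho(x)=\infty$.

In this section, $C$ and $c$ denote positive constants that depend only on $T,K,\kappa,\gamma,\alpha,\lambda,\rho$ and the exponents in the statement at hand. **They do not depend on $h$.**

Let $\bar\rho(w):=\sqrt w\,\rho(\sqrt w)$. This function is nondecreasing, and $\int_{0+}dw/\bar\rho(w)=\infty$. It is concave, because $\rho$ is an infimum of affine functions with nonnegative coefficients. We use Bihari's inequality in the following form. If $w\ge0$ is bounded and $w(t)\le\delta+C\int_t^T\bar\rho(w(s))ds$, then $w\le\varpi(\delta)$, where $\varpi$ depends only on $C,T,\rho$ and $\varpi(0+)=0$.

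We estimate pairs $(Y,V)$ that satisfy
$$dY_t=-G_t\,dt+Z_t\,dB_t+\int_{\mathcal X}U_t(x)\,\widetilde N(dt,dx),\qquad [\![V]\!]+\int_0^T|G_t|dt<\infty\ \text{ a.s.},\tag{3}$$
under one of the following assumptions. In both, $a$ and $F$ are nonnegative progressive processes, and the inequality holds $d\mathbb P\times dt$-a.e.

**(A1)** $\ \langle Y_t,G_t\rangle\le|Y_t|\big(\rho(|Y_t|)+a_t+K\|V_t\|\big)$.

**(A2)** $\ \langle Y_t,G_t\rangle\le|Y_t|\Big(\rho(|Y_t|)+a_t+\min\big\{K\|V_t\|,\ h(\|V_t\|)+\gamma\|V_t\|^\alpha+\gamma\ell(|Z_t|)+F_t\big\}\Big)$.

Clearly (A2) implies (A1).

**Lemma 1.** Let $\theta\ge0$, $p>1$ and $\delta>0$.

(i) For $x,y\ge0$, we have $\Phi_\theta(x+y)\le C(\Phi_\theta(x)+\Phi_\theta(y))$ and $x\le\Phi_\theta(x)\le C(x+x^p)$.

(ii) For $R\ge0$, the function $h_R(r):=\min\{Kr,\ h(r)+\gamma r^\alpha+R\}$ is a modulus. Its product $\Pi_R$ satisfies $\Pi\le\Pi_R\le C(1+R)^\delta\,\Pi$.

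**Proof.** An interval $(r,2r]$ contains at most one factorial, so $\Pi(2r)\le(1+K)\Pi(r)$. The number of factorials below $r$ is $o(\ln r)$, so $\Pi(r)\le C_\varepsilon(1+r)^\varepsilon$ for every $\varepsilon>0$. This proves (i).

For (ii), $h_R$ is a minimum of two concave nondecreasing functions, and $h\le h_R$. Moreover,
$$1+\frac{h_R(n!)}{n!}\le\Big(1+\frac{h(n!)}{n!}\Big)\big(1+\gamma (n!)^{\alpha-1}\big)\Big(1+K\wedge\frac R{n!}\Big).$$
The product of the middle factors converges. The last factors with $n!\le R$ contribute at most $C(1+R)^\delta$. The remaining ones contribute at most $e^2$, since $\sum_{n!>R}R/n!\le2$. ∎

Call $\Psi\in C^{1,2}([0,T]\times[0,\infty))$ a *test function* if $\psi:=\partial_r\Psi$ is nondecreasing and concave in $r$, and $\Psi(t,0)=\psi(t,0)=0$. Then $r\psi/2\le\Psi\le r\psi$. Put
$$b(t,r,s):=\int_0^s\big(\psi(t,r+x)-\psi(t,r)\big)dx=s^2\int_0^1(1-x)\,\partial_r\psi(t,r+xs)\,dx,$$
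$$Q(t,r,v):=\tfrac12\,\partial_r\psi(t,r)|z|^2+\int_{\mathcal X}b(t,r,|u|)\,d\nu .$$
As functions of $s$, the quotient $b/s$ is nondecreasing, while $b/s^2$ is nonincreasing and at most $\frac12\partial_r\psi(t,r)$.

**Lemma 2.** Let (3) hold with $\langle Y,G\rangle\le|Y|(a+w)$, where $a,w\ge0$ are progressive and $\int_0^Ta_tdt<\infty$ a.s. For a test function $\Psi$ and $\eta>0$, set
$$X_t:=\sqrt{|Y_t|^2+\eta^2}+\int_0^ta_s\,ds,\qquad D_t:=\partial_t\Psi(t,X_t)+Q(t,X_t,V_t)-\psi(t,X_t)w_t .$$
Suppose that $\Psi(t,X_t)$ is of class (D). If $\sigma\le\tau$ are stopping times with $\mathbb E\int_\sigma^\tau D_t^-dt<\infty$, then
$$\Psi(\sigma,X_\sigma)+\mathbb E\Big[\int_\sigma^\tau D_t\,dt\,\Big|\,\mathcal F_\sigma\Big]\le\mathbb E\big[\Psi(\tau,X_\tau)\,\big|\,\mathcal F_\sigma\big].$$

**Proof.** Write $|y|_\eta=\sqrt{|y|^2+\eta^2}$ and $\mathbf n=y/|y|_\eta$. For $A\ge0$, consider $H(y)=\Psi(t,r)$ with $r=|y|_\eta+A$. Concavity gives $\psi(t,r)/|y|_\eta\ge\psi(t,r)/r\ge\partial_r\psi(t,r)$. Hence
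$$\nabla^2H(y)=\partial_r\psi\;\mathbf n\mathbf n^{\top}+\frac{\psi}{|y|_\eta}(I-\mathbf n\mathbf n^\top)\ \ge\ \partial_r\psi(t,r)\,I .$$
The map $|\cdot|_\eta$ is $1$-Lipschitz and $\partial_r\psi$ is nonincreasing. Taylor's formula therefore yields
$$H(y+y')-H(y)-\langle\nabla H(y),y'\rangle\ge b(t,r,|y'|)\ge 0 .$$

Apply Itô's formula to $\Psi(t,X_t)$. The first order drift is $\psi\cdot(a-\langle Y,G\rangle/|Y|_\eta)\ge-\psi w$. Choose increasing stopping times $\tau_j$, a.s. equal to $T$ for large $j$, that localize the local martingale term and the $dt$-integrals. The jump remainders are nonnegative, so under the conditional expectation we may replace $N$ by its compensator.

This proves the assertion for $\sigma\wedge\tau_j$ and $\tau\wedge\tau_j$. Now let $j\to\infty$, using the class (D) property, monotone convergence for $D^+$ and dominated convergence for $D^-$. ∎

The next lemma is the key step.

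**Lemma 3.** Let $1<\theta'<\theta$. For every modulus $h$ there is a test function $\Psi$ such that, for all $t,r$ and $v=(z,u)$,
$$c\,(r\wedge1)\,\Phi_{\theta'}(r)\le\Psi(t,r)\le C\min\{r^2,\Phi_\theta(r)\},\tag{4}$$
$$\psi(t,r)\big(h(\|v\|)+\gamma\ell(|z|)\big)\le\partial_t\Psi(t,r)+Q(t,r,v).\tag{5}$$

**Proof.** *Step 1: construction.* Choose $\zeta\in(0,1)$ with $\theta'/\zeta<\theta$ and $c_0:=\zeta\theta'>1$. Choose $n_0\ge2$ such that $n_0+1\ge(1+K)^\theta$ and $(n+3)^\zeta\le n+1$ for all $n\ge n_0$. Put
$$L_n:=\ln n!,\qquad \varepsilon_n:=K\quad(0\le n\le n_0),\qquad \varepsilon_n:=h(n!)/n!\quad(n>n_0).$$
The sequence $(\varepsilon_n)$ is nonincreasing.

Let $\mu_0$ be the piecewise affine function on $[0,\infty)$ that interpolates the values
$$\mu_0(0)=\frac1\theta,\qquad\mu_0(L_n)=\frac{\ln(1+\varepsilon_{n-2})}{\ln(n+1)}\quad(n\ge n_0).$$
Set
$$\mu(L):=\max\big\{\mu_0(L),\ \theta^{-1}(1+L)^{-2\lambda}\big\},\qquad\Gamma(L):=\int_0^L\mu(x)\,dx .$$
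Then $\mu$ is continuous and nonincreasing, and $\mu\le1/\theta$.

If $n\ge n_0$ and $0\le L\le L_{n+1}$, then $L+\zeta\ln(n+3)\le L_{n+2}$. Consequently
$$\Gamma\big(L+\zeta\ln(n+3)\big)-\Gamma(L)\ge\zeta\ln(1+\varepsilon_n).\tag{6}$$

Let $\vartheta$ be the increasing affine function with $\vartheta(0)=\theta'/\zeta$ and $\vartheta(T)=\theta$. From now on $L:=\ln(1+r)$. For a constant $\Lambda>0$ to be chosen in Step 5, define
$$\chi(t,r):=e^{\Lambda t+\vartheta(t)\Gamma(L)},\qquad\psi:=\chi-e^{\Lambda t},\qquad\Psi(t,r):=\int_0^r\psi(t,x)\,dx .$$
Since $\vartheta\mu\le1$, the derivative $\partial_r\psi=\vartheta\mu(L)e^{\Lambda t+\vartheta\Gamma(L)-L}$ is positive and nonincreasing in $r$. So $\Psi$ is a test function. The bound $\vartheta\Gamma(L)\le L$ and the lower bound on $\mu$ also give
$$c\,(r\wedge1)\le\frac\psi\chi=1-e^{-\vartheta\Gamma(L)}\le\frac r{1+r},\qquad\psi\le e^{\Lambda T}r.\tag{7}$$

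*Step 2: proof of (4).* Given $r$, let $n$ be the least integer $n\ge n_0$ with $1+r\le(n+1)!$. If $n>n_0$, then $n!<1+r$. Applying (6) at the points $L_j$ gives
$$\Gamma(L)\ge\zeta\sum_{j=n_0}^{n-1}\ln(1+\varepsilon_j)\ge\max\Big\{\zeta\ln\Pi(r)-C,\ \frac{\zeta(n-n_0)\varepsilon_n}{1+K}\Big\}.\tag{8}$$
In the other direction, $\int_{L_j}^{L_{j+1}}\mu_0\le\ln(1+\varepsilon_{j-2})$ and $2\lambda>1$. Hence
$$\Gamma(L)\le C+\sum_{j=n_0}^n\ln(1+\varepsilon_{j-2})\le C+\ln\Pi(r).$$
Thus $c\,\Pi^{\theta'}\le\chi\le Ce^{\Lambda T}\Pi^\theta$. Together with (7) and $r\psi/2\le\Psi\le r\psi$, this proves (4), provided $\Lambda$ is chosen independently of $h$.

*Step 3: the term containing $h$.* In Steps 3 and 4 the constants do not depend on $\Lambda$. Put
$$S:=(1-\zeta)^{-1}(1+r)(n+3)^\zeta .$$
Then $\ln(1+r+(1-\zeta)S)\ge L+\zeta\ln(n+3)$. By (6),
$$b(t,r,S)\ge\zeta S\big(\psi(t,r+(1-\zeta)S)-\psi(t,r)\big)\ge\zeta S\chi\big((1+\varepsilon_n)^{\theta'}-1\big)\ge c_0\varepsilon_n\chi S .$$
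The monotonicity of $b/s$ and $b/s^2$ now gives
$$Q\ge c_0\varepsilon_n\chi\Big(\int_{|u|>S}|u|\,d\nu+\frac1S\int_{|u|\le S}|u|^2d\nu+\frac{|z|^2}S\Big).$$

To estimate $\|v\|$, split $u$ at the level $S$. For the large part use $\psi\le\chi$. For $x=|z|$ and $x=\|u\mathbf 1_{|u|\le S}\|_{L^2(\nu)}$ use
$$\psi\kappa x\le\frac{\chi x^2}S+\frac{\kappa^2S\psi^2}{4\chi}.$$
By (7), $S\psi/\chi\le C(n+3)^\zeta r$. It follows that
$$\varepsilon_n\psi\|v\|\le Q/c_0+C\varepsilon_n(n+3)^\zeta r\psi .$$

We also have $h(x)\le\varepsilon_nx+2Kr$ for all $x\ge0$. This is clear if $n=n_0$. If $n>n_0$, then $r\ge1$ and $h(x)\le\varepsilon_n(x\vee n!)\le\varepsilon_nx+K(1+r)$. Therefore
$$\psi\,h(\|v\|)\le Q/c_0+C\big(1+\varepsilon_n(n+3)^\zeta\big)r\psi .\tag{9}$$

*Step 4: the term containing $\ell$.* We have
$$\ell(x)\le r+2^\lambda(1+L)^{-\lambda}x,\qquad\partial_r\psi\ge\frac{\chi}{\theta(1+r)(1+L)^{2\lambda}}.$$
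Young's inequality and (7) give
$$\gamma\psi\,\ell(|z|)\le(1-1/c_0)\tfrac12\partial_r\psi\,|z|^2+Cr\psi\le(1-1/c_0)Q+Cr\psi .\tag{10}$$

*Step 5: the time derivative.* We have $\partial_t\psi\ge(\Lambda+\vartheta'\Gamma(L))\psi$. Both $\psi$ and $\Gamma(\ln(1+r))$ are nondecreasing concave functions of $r$ that vanish at zero. Integrating over $[r/2,r]$, we obtain
$$\partial_t\Psi\ge\tfrac18\big(\Lambda+\vartheta'\Gamma(L)\big)r\psi .$$
By (8), $\Gamma(L)\ge c(n-n_0)\varepsilon_n$. Since $\zeta<1$ and $\varepsilon_n\le K$, the quantity $C\varepsilon_n(n+3)^\zeta-\frac18\vartheta'\Gamma(L)$ is bounded above uniformly in $r$ and $h$.

Hence, for a large $\Lambda$ independent of $h$, the derivative $\partial_t\Psi$ dominates the sum of the last terms in (9) and (10). This proves (5). ∎

We now derive two a priori estimates. The first controls $V$ by $Y$.

**Proposition 1.** Let (3) and (A1) hold, with $Y$ of class (D) and $\mathbb E\int_0^Ta_tdt<\infty$. Then for each $\beta\in(0,1)$,
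$$\mathbb E\Big[\sup_t|Y_t|^\beta+[\![V]\!]^\beta\Big]\le Cm^\beta,\qquad m:=\|Y\|_D+T\rho(\|Y\|_D)+\mathbb E\int_0^Ta_t\,dt .$$

**Proof.** Fix $R>0$ and take the test function with $\psi(r)=Rr/(R+r)$. Then $\psi\le r$ and $\Psi\le Rr$. Put
$$j(v):=|z|^2+\int_{\mathcal X}\big(|u|^2\wedge R|u|\big)\,d\nu .$$
For $r\le R$ we have $\psi'(r)\ge1/4$ and
$$b(r,s)\ge\frac s2\Big(\psi\big(r+\tfrac s2\big)-\psi(r)\Big)\ge\frac{s^2\wedge Rs}{20}.$$
So $Q\ge j/20$. Also $\|v\|\le j/R+\kappa\sqrt{2j}$. Hence, for $r\le R/(80K)$,
$$Q-K\psi\|v\|\ge j/40-CRr .$$

Apply Lemma 2 with $a+\rho(|Y|)$ in place of $a$, with $w=K\|V\|$ and $\sigma=0$, and with
$$\tau:=\inf\{t:X_t>R/(80K)\}\wedge T .$$
Jensen's inequality gives $\|X\|_D\le m+\eta$. We obtain
$$\mathbb E\int_0^\tau j(V_t)\,dt\le CR(m+\eta),\qquad\mathbb P(\tau<T)\le C(m+\eta)/R .$$
If $\int_0^Tj(V_t)dt\le R^2$, then $[\![V]\!]\le3R$. Letting $\eta\to0$, we get $\mathbb P([\![V]\!]>3R)\le Cm/R$.

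Stopping when $|Y|$ first exceeds $R$ gives $\mathbb P(\sup_t|Y_t|>R)\le m/R$. Integrating these two tail bounds proves the claim. ∎

**Proposition 2.** Let (3) and (A2) hold, with $\mathbb E\int_0^TF_t^qdt\le M$ for some $q>1$. Let $\theta>1$. Suppose that $\Phi_\theta(|Y|)$ is of class (D) and $\mathbb E\,\Phi_\theta(\int_0^Ta_tdt)<\infty$.

(i) For each $\theta'\in(1,\theta)$ and each stopping time $\sigma$,
$$\Phi_{\theta'}(|Y_\sigma|)\le C\,\mathbb E\Big[\Phi_\theta\Big(1+|Y_T|+\int_0^T(a_t+F_t)dt\Big)\,\Big|\,\mathcal F_\sigma\Big].$$

(ii) For each $\varepsilon>0$ there is $\delta>0$, depending only on $\varepsilon,M,q,\theta$ and the fixed parameters of this section, such that
$$\mathbb E\,\Phi_\theta\Big(|Y_T|+\int_0^Ta_t\,dt\Big)\le\delta\quad\Longrightarrow\quad\|Y\|_D\le\varepsilon .$$

**Proof.** For every $R\ge0$, (A2) implies
$$\langle Y,G\rangle\le|Y|\big(a+(F-R)^++w\big),\qquad w:=\rho(|Y|)+h_R(\|V\|)+\gamma\ell(|Z|).$$
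Let $\Psi$ be given by Lemma 3 for the modulus $h_R$. In part (ii) we take $\theta'=(1+\theta)/2$. The constants in (4) do not depend on $R$.

Define $X$ and $D$ as in Lemma 2, with $a+(F-R)^+$ in place of $a$. By (4) and Lemma 1, the process $\Psi(t,X_t)$ is of class (D). By (5),
$$D_t\ge-\psi(t,X_t)\rho(X_t).\tag{11}$$

(i) Take $R=0$ and $\eta=1$. Then $X\ge1$, so $\psi\rho(X)\le\rho(1)X\psi\le2\rho(1)\Psi$. For the test function $e^{2\rho(1)t}\Psi$, the corresponding process $D$ is therefore nonnegative. Lemma 2 with $\tau=T$, together with (4) and Lemma 1(ii), gives (i).

(ii) Let $R\ge1$ and $\eta\le1$. We have $\psi\le2\Psi/r$ and $\Psi\le Cr^2$, and $\rho(r)/r$ is nonincreasing. Hence $\psi(t,r)\rho(r)\le C\bar\rho(\Psi(t,r))$.

By (11), Lemma 2 and Jensen's inequality, the function $\phi(t):=\mathbb E\Psi(t,X_t)$ satisfies
$$\phi(t)\le\phi(T)+C\int_t^T\bar\rho(\phi(s))\,ds .$$
In the same way, for every stopping time $\sigma$,
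$$\mathbb E\Psi(\sigma,X_\sigma)\le\phi(T)+C\int_0^T\bar\rho(\phi(s))\,ds .$$
Moreover $\Psi\ge c(r^2\wedge r)$, and $\mathbb EX_\sigma\le x+\sqrt x$ with $x=\mathbb E[X_\sigma^2\wedge X_\sigma]$. Bihari's inequality thus provides $\delta_0>0$, independent of $R$ and $\eta$, such that $\phi(T)\le\delta_0$ implies $\|Y\|_D\le\varepsilon$.

Put $p=(1+q)/2$. By Lemma 1(i),
$$\mathbb E\,\Phi_\theta\Big(\int_0^T(F_t-R)^+dt\Big)\le C\,\mathbb E\int_0^TF_t^p\mathbf 1_{F_t>R}\,dt\le CMR^{p-q}.$$
Then (4) and Lemma 1(ii), used with the exponent $(q-p)/(2\theta)$, yield
$$\phi(T)\le CR^{(q-p)/2}\big(\eta+\delta+MR^{p-q}\big).$$
Choose $R$ large, and then $\delta$ and $\eta$ small. ∎

Finally, we recall the square integrable theory. The following statement is the case $p=2$ of the main existence theorem of [11]. The correction [12] concerns only $p<2$. In our filtration, the additional orthogonal martingale of [11] vanishes.

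**Proposition 3** ([11])**.** Suppose that:

- $g$ is continuous in $y$, and Lipschitz in $(z,u)$ for the norm $|z|+\|u\|_{L^2(\nu)}$;
- $\langle y-y',g(t,y,v)-g(t,y',v)\rangle\le A|y-y'|^2$ for a constant $A$;
- $\mathbb E\int_0^T\sup_{|y|\le r}|g(t,y,0)|\,dt<\infty$ for every $r>0$;
- $\mathbb E\big[|\xi|^2+\int_0^T|g(t,0,0)|^2dt\big]<\infty$.

Then (1) has a solution with $\mathbb E\big[\sup_t|Y_t|^2+\int_0^T(|Z_t|^2+\|U_t\|_{L^2(\nu)}^2)dt\big]<\infty$.

## 3. Existence and uniqueness of the solution

The following conditions are required to hold $d\mathbb P\times dt$-a.e., for all $y,y'$, $v=(z,u)$ and $v'=(z',u')$.

**(H1)** $\ \langle y-y',\,g(t,y,v)-g(t,y',v)\rangle\le|y-y'|\,\rho(|y-y'|)$.

**(H2)** The generator is continuous in $y$. For each $r>0$, the process $\bar g_r(t):=\sup_{|y|\le r}|g(t,y,0)|$ satisfies $\mathbb E\int_0^T\bar g_r(t)dt<\infty$.

**(H3)** There is a nonnegative progressive process $f$ with $\mathbb E\int_0^Tf_tdt<\infty$ such that
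$$|g(t,y,v)-g(t,y,v')|\le\min\Big\{K\|v-v'\|,\ h(\|v-v'\|)+\gamma\ell(|z-z'|)+\gamma\big(f_t+|y|+\|v\|+\|v'\|\big)^\alpha\Big\}.$$

**Remark 1.** With $\gamma=0$, (H3) says that $h$ is a modulus of continuity of $g$ in $v$. With $h=0$, it contains the jump version of the hypothesis in [2, 4]: $g$ is Lipschitz in $v$, and $|g(t,y,v)-g(t,y,0)|$ is at most a constant times $(f_t+|y|+\|v\|)^\alpha$. The term $\ell$ admits the logarithmic modulus of [6] in the variable $z$. We claim optimality only in the variable $u$.

Fix $q\in(1,1/\alpha)$. We first record how (A2) arises. If $(Y,V)$ solves (1), then (H1) and (H3) give (A2) with
$$a_t=|g(t,0,0)|,\qquad F_t=\gamma f_t^\alpha .\tag{12}$$
By Proposition 1, every $L^1$ solution therefore satisfies $\mathbb E[\sup_t|Y_t|^\beta+[\![V]\!]^\beta]<\infty$ for all $\beta\in(0,1)$.

Next let $(Y',V')$ solve (1) with data $(\xi',g')$. We have
$$g(Y,V)-g'(Y',V')=[g(Y,V)-g(Y',V)]+[g(Y',V)-g(Y',V')]+(g-g')(Y',V').$$
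Since $\|V\|\le\|V'\|+\|V-V'\|$, the difference $(Y-Y',V-V')$ satisfies (A2) with
$$a_t=|(g-g')(t,Y_t',V_t')|,\qquad F_t=\gamma\big(f_t+|Y_t'|+2\|V_t'\|\big)^\alpha.\tag{13}$$
As $\alpha q<1$, Hölder's inequality gives
$$\mathbb E\int_0^TF_t^q\,dt\le C\Big(1+\mathbb E\int_0^Tf_t\,dt+\|Y'\|_D+\mathbb E[\![V']\!]^{\alpha q}\Big).\tag{14}$$

**Theorem 1.** Under (H1)–(H3), equation (1) has at most one solution that is a $\Phi_\theta$-solution for some $\theta>1$. In particular, under (2) it has at most one $L^1$ solution.

**Proof.** Let $(Y,V)$ and $(Y',V')$ be two such solutions, and let $\theta$ be the smaller of their exponents. Then $\Phi_\theta(|Y-Y'|)$ is of class (D). The difference satisfies (A2) with $a=0$, and the right side of (14) is finite. Its terminal value is zero.

Proposition 2(ii) gives $Y=Y'$. Proposition 1 then gives $V=V'$. ∎

**Theorem 2.** Assume (H1)–(H3), and suppose that for some $\theta>1$,
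$$\mathbb E\,\Phi_\theta\Big(|\xi|+\int_0^T|g(t,0,0)|\,dt\Big)<\infty.\tag{15}$$
Then (1) has a solution that is a $\Phi_{\theta'}$-solution for every $\theta'<\theta$. In particular, under (2) it has an $L^1$ solution for every integrable $\xi$.

We begin with bounded data.

**Proposition 4.** Assume (H1)–(H3). If $\xi$ and $g(\cdot,0,0)$ are bounded, then (1) has a solution with $Y$ bounded.

**Proof.** Let $\varphi$ be a smooth probability density on $\mathbb R^k$ that is radial, radially nonincreasing and supported in the unit ball. Define
$$g_n(t,y,v):=\int g(t,y-x/n,v)\varphi(x)\,dx+c_n(t),\qquad c_n(t):=g(t,0,0)-\int g(t,-x/n,0)\varphi(x)\,dx .$$
Then $g_n(t,0,0)=g(t,0,0)$, and $\mathbb E\int_0^T|c_n|dt\to0$ by (H2). Each $g_n$ satisfies (H1) and (H2), and is $K$-Lipschitz in $v$.

We check that $g_n$ is one-sided Lipschitz in $y$. For a unit vector $\mathbf e$, let $x^*=x-2\langle x,\mathbf e\rangle\mathbf e$. Then $\partial_{\mathbf e}\varphi(x^*)=-\partial_{\mathbf e}\varphi(x)$. When $\langle x,\mathbf e\rangle<0$, we have $\partial_{\mathbf e}\varphi(x)\ge0$, and $x^*-x$ is a positive multiple of $\mathbf e$. Hence (H1) gives
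$$\langle\mathbf e,\partial_{\mathbf e}g_n(y)\rangle=n\int_{\langle x,\mathbf e\rangle<0}\big\langle\mathbf e,\,g(y-x/n)-g(y-x^*/n)\big\rangle\,\partial_{\mathbf e}\varphi(x)\,dx\le n\rho(2/n)\|\nabla\varphi\|_{L^1}.$$

Proposition 3 therefore provides a square integrable solution $(Y^n,V^n)$ for the data $(\xi,g_n)$. Proposition 2(i), applied with the modulus $Kr$ and $F=0$, gives $|Y^n|\le r_0$ with $r_0$ independent of $n$. Itô's formula for $|Y^n|^2$ then shows that $\mathbb E\int_0^T(|Z^n|^2+\|U^n\|^2_{L^2(\nu)})dt$ is bounded in $n$.

Put $\hat Y=Y^n-Y^m$, $\hat V=V^n-V^m$ and $\epsilon=1/n+1/m$. For $|x|\le1$, the difference of the points $Y^n-x/n$ and $Y^m-x/m$ is within $\epsilon$ of $\hat Y$. So (H1) gives
$$\big\langle\hat Y,\,g(Y^n-\tfrac xn,V^m)-g(Y^m-\tfrac xm,V^m)\big\rangle\le(|\hat Y|+\epsilon)\rho(|\hat Y|+\epsilon)+2\epsilon\big(\bar g_{r_0+1}+K\|V^m\|\big).$$
The first term on the right is at most $4\bar\rho(|\hat Y|^2)+4\epsilon\rho(\epsilon)$. Since $\hat Y$ is bounded, we also have $|\hat Y|^2\le C\bar\rho(|\hat Y|^2)$. Itô's formula and the inequalities of Young and Jensen give
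$$\mathbb E|\hat Y_t|^2+\frac12\,\mathbb E\int_t^T\big(|\hat Z_s|^2+\|\hat U_s\|_{L^2(\nu)}^2\big)ds\le C\int_t^T\bar\rho\big(\mathbb E|\hat Y_s|^2\big)ds+o(1),$$
uniformly in $t$ as $n,m\to\infty$.

By Bihari's inequality, $(Y^n,Z^n,U^n)$ converges in $L^2(d\mathbb P\times dt)$, with $U^n$ regarded as $L^2(\nu)$-valued. Call the limit $(Y,V)$, and pass to a subsequence that converges a.e.

By continuity, $g_n(t,Y^n_t,V_t)\to g(t,Y_t,V_t)$ a.e., and this sequence is dominated by $3\bar g_{r_0+1}+K\|V\|$. The Lipschitz property then gives $g_n(\cdot,Y^n,V^n)\to g(\cdot,Y,V)$ in $L^1(d\mathbb P\times dt)$.

The right sides of the equations for $Y^n$ thus converge uniformly in probability. Their limit is a càdlàg version of $Y$, which is bounded and satisfies (1). ∎

**Proof of Theorem 2.** Set
$$\xi^n:=\xi\mathbf 1_{|\xi|\le n},\qquad g^n(t,y,v):=g(t,y,v)-g(t,0,0)\mathbf 1_{|g(t,0,0)|>n}.$$
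The generators $g^n$ satisfy (H1)–(H3) with the same parameters. Let $(Y^n,V^n)$ be the solutions given by Proposition 4.

By (12) and Proposition 2(i), for each $\theta'\in(1,\theta)$ and each stopping time $\sigma$,
$$\Phi_{\theta'}(|Y_\sigma^n|)\le C\,\mathbb E[\Xi\mid\mathcal F_\sigma],\qquad\Xi:=\Phi_\theta\Big(1+|\xi|+\int_0^T\big(|g(t,0,0)|+\gamma f_t^\alpha\big)dt\Big).\tag{16}$$
The variable $\Xi$ is integrable by (15) and Lemma 1(i). Hence $\sup_n\|Y^n\|_D<\infty$, and Proposition 1 gives $\sup_n\mathbb E[\![V^n]\!]^{\alpha q}<\infty$.

For $m\ge n$, the difference $(Y^m-Y^n,V^m-V^n)$ therefore satisfies (A2) with a bound in (14) that does not depend on $m$ or $n$. Its terminal value and its process $a$ are controlled by
$$\mathbb E\,\Phi_\theta\Big(|\xi|\mathbf 1_{|\xi|>n}+\int_0^T|g(t,0,0)|\mathbf 1_{|g(t,0,0)|>n}\,dt\Big),$$
which tends to zero by dominated convergence. Propositions 2(ii) and 1 give
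$$\lim_{n\to\infty}\sup_{m\ge n}\mathbb E\Big[\sup_t|Y_t^m-Y_t^n|^{1/2}+[\![V^m-V^n]\!]^{1/2}\Big]=0 .$$

Choose a subsequence along which these distances between consecutive terms are summable. Then a.s. $Y^n$ converges uniformly to an adapted càdlàg process $Y$. The integrands converge a.e. to a predictable pair $V$, and $[\![V^n-V]\!]\to0$ a.s.

The stochastic integrals converge uniformly in probability. For almost every path, $r:=\sup_{n,t}|Y^n_t|$ is finite, and $|g(t,Y^n_t,V_t)|\le\bar g_r(t)+K\|V_t\|$. Pathwise dominated convergence and the Lipschitz property give
$$\int_0^T|g^n(t,Y_t^n,V_t^n)-g(t,Y_t,V_t)|\,dt\to0\quad\text{a.s.}$$
Thus $(Y,V)$ solves (1).

Finally, Lemma 1(i) gives $\Phi_{\theta'}(|Y_\sigma|)\le C\liminf_n\Phi_{\theta'}(|Y^n_\sigma|)$. By (16), $\Phi_{\theta'}(|Y|)$ is of class (D). ∎

## 4. Sharpness of the conditions and examples

In this section $\nu\ne0$. Fix a Borel set $A\subset\mathcal X$ with $l:=\nu(A)\in(0,\infty)$, and put $N_t:=N([0,t]\times A)$. We take $k=1$ and consider
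$$g(u):=h\Big(\Big(\int_Au\,d\nu\Big)^+\Big).\tag{17}$$
A modulus is subadditive. If $\kappa\ge\sqrt l$, then $|\int_Au\,d\nu|\le\|u\|$, so (17) satisfies (H1)–(H3) with $\gamma=0$. Recall that the results of Section 3 hold for every $\kappa$.

**Theorem 3.** Suppose that the series in (2) diverges. Let $g$ be given by (17), and let $\theta\in[0,1)$.

(i) For each $x_0>0$, equation (1) with $\xi=0$ has a nonnegative $\Phi_\theta$-solution with $Y_0=x_0$.

(ii) There is $\xi\ge0$ with $\mathbb E\,\Phi_\theta(\xi)<\infty$ for which (1) has no solution with $Y^-$ of class (D).

**Proof.** (i) Choose $c>1$ with $c\theta<1$. Let $0=t_0<t_1<\cdots\uparrow T$, where $\Delta_n:=t_n-t_{n-1}$ is proportional to $n^{-(1+c)/2}$. Let $E_n$ be the event that $N_{t_j}>N_{t_{j-1}}$ for all $1\le j\le n$, with $E_0=\Omega$. Then
$$\mathbb P(E_n)=\prod_{j\le n}\big(1-e^{-l\Delta_j}\big)\le\prod_{j\le n}l\Delta_j\longrightarrow0 .$$

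*Construction.* For $x>0$, let $w$ solve $w'=lw+h(lw)$ on $[t_{n-1},t_n]$ with $w(t_n)=x$. Then $xe^{-(1+K)l\Delta_n}\le w\le x$. By concavity of $h$,
$$\Delta_ne^{-(1+K)l\Delta_n}\big(lx+h(lx)\big)\le x-w(t_{n-1})\le(1+K)l\Delta_nx .\tag{18}$$
The middle term is continuous in $x$. We may therefore choose $x_n>0$ recursively so that the solution $w_n$ with $w_n(t_n)=x_n$ satisfies $x_n-w_n(t_{n-1})=x_{n-1}$.

Put $Y_0=x_0$, $Y_T=0$ and $Z=0$. For $t\in(t_{n-1},t_n]$, define
$$Y_t:=\mathbf 1_{E_{n-1}}\big(x_n-w_n(t)\mathbf 1_{\{N_t=N_{t_{n-1}}\}}\big),\qquad U_t:=\mathbf 1_A\,\mathbf 1_{E_{n-1}}\,w_n(t)\,\mathbf 1_{\{N_{t-}=N_{t_{n-1}}\}}.$$
Then $Y\ge0$ and $Y_{t_n}=x_n\mathbf 1_{E_n}$. The pieces match at the points $t_n$, and
$$dY_t=-g(U_t)\,dt+\int_{\mathcal X} U_t\,\widetilde N(dt,dx).$$
Almost surely only finitely many $E_n$ occur, so $Y$ and $U$ vanish near $T$. Thus we have a solution of (1) with $\xi=0$.

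*Size at the times $t_n$.* Below, constants may depend on $x_0,l,h,c$, but not on $n$. Multiplying the lower bounds in (18) gives
$$x_n\prod_{j\le n}l\Delta_j\le C\prod_{j\le n}\Big(1+\frac{h(lx_j)}{lx_j}\Big)^{-1}.\tag{19}$$
In particular $x_n\le C^n(n!)^{(1+c)/2}$. Let $m_n:=\lceil cn\rceil$. Stirling's formula shows that $(1\vee l)x_n\le m_n!$ for all large $n$.

The function $\omega(s):=\ln\big(1+h(\lceil s\rceil!)/\lceil s\rceil!\big)$ is bounded and nonincreasing on $(0,\infty)$. Hence
$$\sum_{j\le n}\ln\Big(1+\frac{h(lx_j)}{lx_j}\Big)\ge\sum_{j\le n}\omega(cj)-C\ge\frac1c\int_0^{m_n}\omega(s)\,ds-C=\frac1c\ln\Pi(m_n!)-C .$$
Since the series in (2) diverges, $\Pi(m_n!)\to\infty$. By (19),
$$d_n:=\mathbb E\,\Phi_\theta(Y_{t_n})=x_n\Pi(x_n)^\theta\,\mathbb P(E_n)\le C\,\Pi(m_n!)^{\theta-1/c}\longrightarrow0 .\tag{20}$$

*The class (D) property.* For $t\le t_n$, set $M_t:=\mathbb P(E_n\mid\mathcal F_t)/\mathbb P(E_n)$. By independence of increments, these definitions are consistent and give a nonnegative martingale on $[0,T)$. In particular $\mathbb E[M_\tau\mathbf 1_{\tau<T}]\le1$ for every stopping time $\tau$.

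For $t\in(t_{n-1},t_n]$ we have
$$x_n-w_n(t)\le(1+K)l(t_n-t)x_n\le Cx_n\big(1-e^{-l(t_n-t)}\big).$$
Consequently $Y_t\le Cx_n\mathbb P(E_n\mid\mathcal F_t)$. Since also $Y_t\le x_n$, we get $\Phi_\theta(Y_t)\le Cd_nM_t$ on this interval. Thus
$$\sup_\tau\mathbb E\big[\Phi_\theta(Y_\tau)\mathbf 1_{\tau>t_n}\big]\le C\sup_{j>n}d_j\longrightarrow0 .$$
The process $Y$ is bounded on each $[0,t_n]$, so $\Phi_\theta(Y)$ is of class (D).

(ii) For each integer $i\ge1$, take the solution from (i) with $x_0=i$. Stop it at a time $t_n$ for which $d_n\le2^{-i}$, as (20) allows. Since $g(0)=0$, this gives a bounded solution $(Y^i,V^i)$ with $Y^i_0=i$. Its terminal value $\xi_i\ge0$ satisfies $\mathbb E\,\Phi_\theta(\xi_i)\le2^{-i}$.

Put $\xi:=\sup_i\xi_i$. Since $\xi_i\to0$ a.s., the supremum is attained, and $\mathbb E\,\Phi_\theta(\xi)\le1$.

Suppose that $(Y,V)$ solves (1) for this $\xi$, with $Y^-$ of class (D). As $g\ge0$, the process $Y$ is a local supermartingale. Fatou's lemma gives $Y_t\ge\mathbb E[\xi\mid\mathcal F_t]\ge0$.

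The function $h$ is nondecreasing and $K$-Lipschitz. Hence
$$g(U_t)-g(U_t^i)=\beta_t\int_A(U_t-U_t^i)\,d\nu$$
for a predictable process $\beta$ with values in $[0,K]$. The stochastic exponential of $\int\beta_t(dN_t-l\,dt)$ is positive and bounded by the integrable variable $(1+K)^{N_T}$. It therefore defines a probability $\mathbb Q\sim\mathbb P$.

Under $\mathbb Q$, the compensator of $N$ is $(1+\beta_t\mathbf 1_A)\,dt\,\nu(dx)$, and $B$ remains a Brownian motion. So $Y-Y^i$ is a $\mathbb Q$-local martingale. It is bounded below, and hence a supermartingale. This gives
$$Y_0-i\ge\mathbb E_{\mathbb Q}[\xi-\xi_i]\ge0$$
for every $i$, which is impossible. ∎

**Corollary 1.** Let $\nu\ne0$, and let $T,k,\kappa$ be arbitrary. For a modulus $h$, the following are equivalent.

(a) $\sum_{n\ge1}h(n!)/n!<\infty$.

(b) For every $g$ satisfying (H1)–(H3) and every integrable $\xi$, equation (1) has an $L^1$ solution.

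(c) For every such $g$ and $\xi$, equation (1) has at most one $L^1$ solution.

The equivalence remains true if only $\gamma=0$ is allowed in (H3).

**Proof.** Theorems 1 and 2 show that (a) implies (b) and (c).

If (a) fails, put $s=\min\{1,\kappa/\sqrt l\}$ and apply Theorem 3, with $\theta=0$, to the modulus $sh$. Since $sh(x)\le h(sx)$ and $s|\int_Au\,d\nu|\le\|u\|$, the resulting generator satisfies (H3) with $h$ and $\gamma=0$. For $k>1$, use it in the first coordinate and take the other coordinates of $g$ and $\xi$ to be zero. Then (b) and (c) both fail. ∎

For Lipschitz generators the critical case can also be decided. Put
$$\Theta_\mu(r):=r\exp\Big(\mu\,\frac{\ln(16+r)}{\ln\ln(16+r)}\Big).$$

**Corollary 2.** Let $K_0>0$ and $\mu_*:=\ln(1+K_0)$.

(i) Assume (H1), (H2) and $|g(t,y,v)-g(t,y,v')|\le K_0\|v-v'\|$. Suppose that
$$\mathbb E\,\Theta_\mu\Big(|\xi|+\int_0^T|g(t,0,0)|dt\Big)<\infty\quad\text{for some }\mu>\mu_*.$$
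Then (1) has exactly one solution such that $\Theta_{\mu'}(|Y|)$ is of class (D) for some $\mu'>\mu_*$.

(ii) Let $g(u)=K_0(\int_Au\,d\nu)^+$. There is $\xi\ge0$ with $\mathbb E\,\Theta_{\mu_*}(\xi)<\infty$ for which (1) has no solution with $Y^-$ of class (D).

**Proof.** (i) Take $h(r)=K_0r$ and $K=K_0\vee1$. The number of factorials below $r$ is asymptotic to $\ln r/\ln\ln r$. Hence $\ln\Pi(r)\sim\mu_*\ln r/\ln\ln r$, and Theorems 1 and 2 apply.

(ii) Let $y_n:=n!\,((1+K_0)lT)^{-n}$ and $\xi:=y_{N_T}$. Then $\ln y_n=n\ln n+O(n)$, so
$$\frac{\ln y_n}{\ln\ln y_n}=n-(1+o(1))\frac{n\ln\ln n}{\ln n}.$$
Since $y_n\mathbb P(N_T=n)=e^{-lT}e^{-\mu_*n}$, we get
$$\Theta_{\mu_*}(y_n)\,\mathbb P(N_T=n)=\exp\Big(-(\mu_*+o(1))\frac{n\ln\ln n}{\ln n}\Big).$$
This is summable.

As in the proof of Theorem 3, a solution with $Y^-$ of class (D) is nonnegative. Define $\mathbb Q$ as there, with $\beta\equiv K_0$. Since $g(u)\ge K_0\int_Au\,d\nu$, the process $Y$ is a $\mathbb Q$-supermartingale. This gives the contradiction
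$$Y_0\ge\mathbb E_{\mathbb Q}[\xi]=\sum_{n\ge0}e^{-(1+K_0)lT}=\infty .\qquad∎$$

**Example 1.** Let $a>0$ and $b\ge0$. Take $h(r)=r(\ln r)^{-a}(\ln\ln r)^{-b}$ for large $r$, continued linearly to the origin. Then $h(n!)/n!\sim n^{-a}(\ln n)^{-a-b}$. Thus $L^1$ well-posedness holds exactly when $a>1$, or $a=1$ and $b>0$.

For $h(r)=r/\ln r$ we have $\Pi(r)\asymp\ln\ln r$. Data in $L(\ln\ln L)^\theta$ are then sufficient for $\theta>1$ and insufficient for $\theta<1$.

For $0<a<1$ and $b=0$,
$$\ln\Pi(r)\sim\frac{(\ln r)^{1-a}}{(1-a)\ln\ln r}.$$

**Example 2.** Let $\mathbf e\in\mathbb R^k$ be a unit vector, let $h$ satisfy (2), and put
$$g(y,z,u):=-|y|^2y+\Big[\rho(|y|)+\sin|z|-h\Big(\Big|\int_{\mathcal X}u(x)(1\wedge|x|)\,\nu(dx)\Big|\Big)\Big]\mathbf e .$$
Choose $\kappa\ge1$ with $\kappa^2\ge\int(1\wedge|x|^2)\,d\nu$. Then (H1)–(H3) hold with $K+1$ in place of $K$, with $\gamma=2$ and with $f\equiv1$. Hence (1) has a unique $L^1$ solution for every integrable $\xi$, also when $\nu$ is infinite.

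## 5. Stability of the solutions

For $m\ge0$, consider equation (1) with data $(\xi^m,g^m)$ under the following assumptions.

**(B1)** All $g^m$ satisfy (H1)–(H3) with the same $\rho,h,f$ and the same constants. All pairs $(\xi^m,g^m)$ satisfy (15) with the same $\theta>1$.

Let $(Y^m,V^m)$ be the solutions given by Theorem 2.

**(B2)** $\displaystyle\ \lim_{m\to\infty}\mathbb E\,\Phi_\theta\Big(|\xi^m-\xi^0|+\int_0^T|(g^m-g^0)(t,Y_t^0,V_t^0)|\,dt\Big)=0$.

**Theorem 4.** Under (B1) and (B2), we have $\|Y^m-Y^0\|_D\to0$. Moreover, for every $\beta\in(0,1)$,
$$\lim_{m\to\infty}\mathbb E\Big[\sup_{t\in[0,T]}|Y_t^m-Y_t^0|^\beta+[\![V^m-V^0]\!]^\beta\Big]=0 .$$

**Proof.** Fix $\theta_1\in(1,\theta)$. By Theorem 2 and Lemma 1(i), the process $\Phi_{\theta_1}(|Y^m-Y^0|)$ is of class (D). By (13), the difference $(Y^m-Y^0,V^m-V^0)$ satisfies (A2) with
$$a_t=|(g^m-g^0)(t,Y_t^0,V_t^0)|,\qquad F_t=\gamma\big(f_t+|Y_t^0|+2\|V_t^0\|\big)^\alpha .$$
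The process $F$ does not depend on $m$, and $\mathbb E\int_0^TF_t^qdt<\infty$ by (14).

Since $\Phi_{\theta_1}\le\Phi_\theta$, assumption (B2) and Proposition 2(ii), used with the exponent $\theta_1$, give $\|Y^m-Y^0\|_D\to0$. Proposition 1 gives the second assertion. ∎

**Remark 2.** Under (2), assumption (B2) asks only for $L^1$ convergence of the terminal values, and of the generators along the limit solution. The Brownian stability theorem of [4] assumes that the generators converge uniformly in all variables. Condition (2) is also necessary for $L^1$ stability when $\nu\neq 0$, since without it Theorem 3(i) gives distinct $L^1$ solutions with the same data.
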